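\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathptmx,hyperref}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qq}{\mathfrak{q}}

\title{Uniform matroidal representations of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each uniform matroid on a finite group $G$ is a tropical representation of $G$. Giansiracusa and Manaker showed that, for abelian $G$, the one of rank two comes from a subrepresentation of $\C[G]$ exactly when $G$ is cyclic. We study this realizability question in all ranks $2\le d\le |G|-2$. For non-abelian nilpotent groups we answer it completely: $G$ must be a dihedral, semidihedral or generalized quaternion $2$-group, and $d$ can be any odd number. For abelian groups we find a congruence that decides the question when the primes in the cyclic part of $G$ are large. It follows that rank $d$ detects cyclicity precisely when $d-1$, $d$ and $d+1$ are squarefree. For arbitrary finite groups we settle ranks two and three, and we determine all ranks in which the uniform matroid is the only tropical representation.
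\end{abstract}

\maketitle

\section{Introduction}

In the representation theory over idempotent semifields introduced by Giansiracusa and Manaker \cite{GM}, the central example is the Boolean regular representation $\B[G]$ of a finite group $G$. A $d$-dimensional \emph{tropical representation} in $\B[G]$ amounts to a rank $d$ matroid on $G$ that is invariant under left multiplication. It is \emph{realizable} if it is the matroid of a subrepresentation of $\C[G]$. The uniform matroids $U_{d,G}$ are always invariant, and \cite[Theorem B]{GM} addresses two questions about them: when are they the only tropical representations, and when are they realizable? Both properties hold in dimension and codimension one. For groups of prime order every $U_{d,G}$ is realizable, and for certain primes $U_{2,G}$ is unique. For abelian groups, $U_{2,G}$ is realizable exactly in the cyclic case.

Later work has concentrated on the first question. Marcus and Phillips \cite{MP} classified the tropical representations of dimension two, which proved a conjecture of \cite{GM}, and Jun, Mincheva and Tolliver \cite{JMT} classified those of dimension three. Realizability is posed as a problem in \cite{MP}. The aim of this paper is to treat both questions in every dimension, with the emphasis on the second.

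\subsection{Summary of results}

All groups are finite. We call a $2$-group \emph{exceptional} if it is non-abelian and dihedral, semidihedral or generalized quaternion. We begin with the results that need no hypothesis on the group.

\begin{thmx}\label{thm:A}
Let $G$ be a group of order $n$ and let $2\le d\le n-2$.
\begin{enumerate}
\item $U_{d,G}$ is the only $d$-dimensional tropical representation in $\B[G]$ if and only if $n$ is prime and $d\in\{2,n-2\}$.
\item $U_{2,G}$ is realizable if and only if $G$ is cyclic or is dihedral of twice odd order. In that case all uniform matroids on $G$ are realizable.
\item $U_{3,G}$ is realizable if and only if $G$ embeds in $\GL_3(\C)$ so that only the identity is scalar and every element of order greater than two has three distinct eigenvalues.
\item If $U_{d,G}$ is realizable and $P$ is a non-cyclic Sylow subgroup of $G$, then either $d\equiv0,\pm1\pmod{|P|}$, or $P$ is exceptional and $d$ is odd.
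\end{enumerate}
\end{thmx}

Our main results concern nilpotent groups. We write such a group as $G=H\times\Z_m$, where $H$ is the product of the non-cyclic Sylow subgroups and $\Z_m$ is the product of the cyclic ones. Let $\|d\|_n$ be the distance from $d$ to the nearest multiple of $n$, and put $C(d):=(d!)^{d^d+1}$.

\begin{thmx}\label{thm:B}
Fix $d\ge2$, and let $G=H\times\Z_m$ range over the nilpotent groups of order at least $d+2$.
\begin{enumerate}
\item If $G$ is non-abelian, then $U_{d,G}$ is realizable if and only if $G$ is an exceptional $2$-group and $d$ is odd.
\item If $G$ is abelian and non-cyclic and $U_{d,G}$ is realizable, then
\[\|d\|_{|H|m'}\le m'\quad\text{for every divisor $m'$ of $m$}.\]
In particular $d\equiv0,\pm1\pmod{|H|}$. Moreover, $m$ has a prime factor $q\ge|H|-1$.
\item Let $G$ be abelian with $m>1$. Assume that all prime factors of $m$ exceed $C(d)$, or that $m$ is a power of a prime $q\ge d^{|H|}$. Then $U_{d,G}$ is realizable if and only if $d\equiv0,\pm1\pmod{|H|}$.
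\item There is a finite list $\mathcal F_d$ of groups such that, for abelian $G$, the matroid $U_{d,G}$ is realizable if and only if $G$ contains no member of $\mathcal F_d$ and no $\Z_p^2$ with $p>d$ prime.
\item The equivalence ``$G$ is cyclic if and only if $U_{d,G}$ is realizable'' holds for all abelian $G$ exactly when $d-1$, $d$ and $d+1$ are squarefree, that is, for $d=2,6,14,22,30,\ldots$. It then holds for all nilpotent $G$.
\end{enumerate}
\end{thmx}

Items (1) and (2) settle all $p$-groups in all dimensions. The case $d=2$ of item (5) contains \cite[Theorem B(3)]{GM}.

A realization of $U_{d,G}$ is also known as a full spark group frame, or as a maximum distance separable group code over $\C$, and several of our tools have precursors under those names. Our obstructions come from a condition on characters that we call being \emph{balanced}. For cyclic groups it is the uniform distribution condition of Alexeev, Cahill and Mixon \cite{ACM} and of Osgood, Siripuram and Wu \cite{OSW}. A reduction to the subgroup $\Z_p^2$ was used for Gabor frames by Malikiosis \cite{Mal}. Malikiosis and Oussa \cite{MO} observed that an \emph{irreducible} representation of a nilpotent group of degree at least two has no full spark orbit. Item (1) decides what happens when reducible representations are allowed. The construction in item (1) isolates a monomial coming from consecutive rows of a matrix, as in \cite{MO}; for dihedral groups see also \cite{OS}. Item (3) combines the Vandermonde method of Evans and Isaacs \cite{EI} with the matroid partition theorem and Mann's theorem on sums of roots of unity.

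For abelian groups our results fall short of a complete classification. The natural guess is that the conditions in item (2) are always sufficient, and we show that this is false. It is one of the following facts about small groups, with which the paper ends.
\begin{itemize}
\item In order $8$, the only non-cyclic examples are the dihedral and quaternion groups in dimensions three and five.
\item The smallest non-cyclic abelian example is $\Z_2^2\times\Z_3$, in dimensions three and nine.
\item For an odd prime $q$, the matroid $U_{4,\Z_2^2\times\Z_q}$ is realizable exactly when $q\ge7$, although $q=5$ passes the tests in item (2).
\end{itemize}

\section{Uniform subrepresentations}

We view $\C[G]$ as the space of functions on $G$, with $(g\cdot f)(x)=f(g^{-1}x)$. A $d$-dimensional subrepresentation $L$ realizes $U_{d,G}$ when the restriction $L\to\C^X$ is an isomorphism for every $d$-subset $X\subseteq G$. We then call $L$ \emph{uniform}, and we allow $d=0$.

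Three standard facts will be used freely. First, the annihilator of a uniform $L$ under the pairing $\sum_x f(x)f'(x)$ is uniform of dimension $|G|-d$. Second, suppose that $V$ is a representation of dimension $d\le|G|$ and that any $d$ members of the family $(gv)_{g\in G}$ form a basis of $V$. Then the functions $g\mapsto f(gv)$, for $f\in V^\vee$, form a uniform subrepresentation. Third, if $G$ is abelian then every subrepresentation of $\C[G]$ is spanned by a subset of the character group $\widehat G$.

\subsection{Passing to subgroups}

Let us call $G$ \emph{$d$-admissible} if $U_{r,G}$ is realizable, where $r$ is the remainder of $d$ modulo $|G|$. For $d\le|G|$ this just says that $U_{d,G}$ is realizable.

\begin{proposition}\label{prop:sub}
Let $L\subseteq\C[G]$ be uniform of dimension $d$, let $K\le G$, and write $d=k|K|+r$ with $0\le r<|K|$. Then $L\cong\C[K]^{k}\oplus L'$ as representations of $K$, where $L'\subseteq\C[K]$ is uniform of dimension $r$. In particular, subgroups of $d$-admissible groups are $d$-admissible.
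\end{proposition}

\begin{proof}
The case $d=|G|$ is clear. Otherwise let $Y$ be a union of $k$ right cosets $Kg\ne K$. The restriction $L\to\C^Y\cong\C[K]^k$ is $K$-equivariant and onto, so it splits and its kernel $L_0$ has dimension $r$. For each $r$-subset $X\subseteq K$, the isomorphism $L\to\C^{X\cup Y}$ maps $L_0$ isomorphically onto $\C^X$. Hence restriction to $K$ identifies $L_0$ with a uniform subrepresentation of $\C[K]$.
\end{proof}

\subsection{Generalized Vandermonde determinants}\label{sec:vdm}

Let $A$ be an abelian group and fix $\psi_1,\ldots,\psi_d\in\widehat A$, with repetition allowed. For a tuple $\nu=(\nu_h)_{h\in A}$ of non-negative integers with sum $d$, define
\[W_\nu(y_1,\ldots,y_d):=\det\big(\psi_j(h)\,y_j^{\,l}\big).\]
Here the rows are indexed by $j$ and the columns, in some fixed order, by the pairs $(h,l)$ with $0\le l<\nu_h$. Let $\OO$ be the ring of algebraic integers. When $A$ is trivial, the next lemma is the argument of \cite{EI}.

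\begin{lemma}\label{lem:vdm}
Let $h_1,\ldots,h_d\in A$, with each $h$ occurring $\nu_h$ times, and let $a=(a_1,\ldots,a_d)$ be non-negative integers. There is a polynomial $E\in\OO[z_1,\ldots,z_d]$ such that
\[D(z):=\det\big(\psi_j(h_i)z_i^{a_j}\big)=E(z)\prod_{i<i',\ h_i=h_{i'}}(z_{i'}-z_i)\]
and
\[E(1,\ldots,1)\prod_{h\in A}\prod_{l<\nu_h}l!=\pm W_\nu(a).\]
This has the following consequences.
\begin{enumerate}
\item If $W_\nu(a)\ne0$ and the pairs $(h_i,t_i)\in A\times\Z$ are distinct, then $D(x^{t_1},\ldots,x^{t_d})$ is a nonzero Laurent polynomial.
\item Let $\qq$ be a prime ideal of $\OO$ above a prime $q$, with $E(1,\ldots,1)\notin\qq$. If the $z_i$ are roots of unity of $q$-power order and the pairs $(h_i,z_i)$ are distinct, then $D(z)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $h$ and let $u_0,\ldots,u_{\nu_h-1}$ be the variables $z_i$ with $h_i=h$. The corresponding columns are values of the vector function $u\mapsto(\psi_j(h)u^{a_j})_j$. Replace the column of $u_l$ by the divided difference of this function at $u_0,\ldots,u_l$. This triangular operation divides the determinant by $\prod_{l<l'}(u_{l'}-u_l)$. Do this for every $h$ and let $E$ be the resulting determinant.

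The divided difference of $u^{a_j}$ is the complete homogeneous symmetric polynomial of degree $a_j-l$ in $u_0,\ldots,u_l$. It has integer coefficients, and its value at $(1,\ldots,1)$ is $\binom{a_j}{l}$. Since $l!\binom{y}{l}$ is monic of degree $l$ in $y$, further column operations give the formula for $E(1,\ldots,1)$.

In (1), the factor $E(x^{t_1},\ldots,x^{t_d})$ is nonzero at $x=1$. In (2), each $z_i$ is congruent to $1$ modulo $\qq$, so $E(z)\notin\qq$. In both cases the remaining factors are nonzero.
\end{proof}

\section{Balanced characters}

Write $\rho_K$ for the regular character of a group $K$. For virtual characters, $\chi\le\chi'$ means that every irreducible character has non-negative multiplicity in $\chi'-\chi$.

\begin{definition}
A virtual character $\chi$ of $G$ is \emph{balanced} if for every $K\le G$ there is an integer $k$ with $k\rho_K\le\chi|_K\le(k+1)\rho_K$. The group $G$ is \emph{rigid} if every balanced virtual character has degree congruent to $0$ or $\pm1$ modulo $|G|$.
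\end{definition}

By Proposition \ref{prop:sub}, the character of a uniform subrepresentation is balanced. So if $G$ is rigid, then no $U_{d,G}$ with $2\le d\le|G|-2$ is realizable.

If $\chi$ is balanced of degree $d$ and $\lambda$ is a linear character of $K\le G$, then
\begin{equation}\label{eq:mult}
\left|\langle\chi|_K,\lambda\rangle-\frac{d}{|K|}\right|<1.
\end{equation}
Indeed, both numbers lie in $[k,k+1]$, and if $d/|K|$ is an endpoint then $\chi|_K$ is a multiple of $\rho_K$ and the two numbers agree.

Being balanced is preserved by restriction, by negation, by adding multiples of $\rho_G$, and by multiplying by a linear character. From a balanced virtual character of degree $d$ we therefore obtain a balanced $\chi$ with $0\le\chi\le\rho_G$ and of degree $\|d\|_{|G|}\le|G|/2$. We call such a $\chi$ \emph{reduced}.

\subsection{Passing to quotients}

Let $N$ be normal in $G$, let $\lambda$ be a linear character of $G$, and let $\chi\ge0$ be balanced. Denote by $\chi_\lambda$ the character of $G/N$ on the $N$-fixed vectors of a representation with character $\bar\lambda\chi$. Its degree is
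\[e_\lambda:=\langle\chi|_N,\lambda|_N\rangle.\]
For $N\le K\le G$, taking $N$-fixed vectors preserves $\le$, commutes with restriction to $K$, and sends $\rho_K$ to $\rho_{K/N}$. Hence $\chi_\lambda$ is balanced.

\begin{proposition}\label{prop:quot}
Suppose that $G/N$ is rigid and has order at least $4$.
\begin{enumerate}
\item The degree $d$ of a balanced virtual character of $G$ satisfies $\|d\|_{|G|}<2|N|$. If $G$ is abelian, then $\|d\|_{|G|}\le|N|$.
\item Let $M\le G$ be rigid. If $|M|>2|N|$, or if $G$ is abelian and $|M|\ge|N|+2$, then $G$ is rigid.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to consider a reduced $\chi$, of degree $d$. By \eqref{eq:mult},
\[0\le e_\lambda<\frac{d}{|N|}+1\le\frac{|G/N|}{2}+1\le|G/N|-1.\]
Since $G/N$ is rigid, $e_\lambda\le1$. Then \eqref{eq:mult} gives $d/|N|<2$. If $G$ is abelian, every linear character of $N$ extends to $G$. So $d$ is a sum of $|N|$ numbers $e_\lambda$, and $d\le|N|$. This proves (1).

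Under either hypothesis of (2) we get $d\le|M|-2$. Also $d\equiv0,\pm1\pmod{|M|}$, because $M$ is rigid. Thus $d\le1$.
\end{proof}

\subsection{Rigid groups}

All of our rigid groups are built up from the following one.

\begin{lemma}\label{lem:plane}
The group $\Z_p^2$ is rigid for every prime $p$.
\end{lemma}

\begin{proof}
A reduced character is the sum of a set $S$ of $d\le p^2/2$ linear characters. The character group is an affine plane of order $p$, whose lines are the fibers of the restriction maps to subgroups of order $p$. By \eqref{eq:mult}, each line contains $k$ or $k+1$ points of $S$, where $k=\lfloor d/p\rfloor$.

Suppose that $d\ge2$. Counting along the $p+1$ lines through a point outside $S$, and then through a point of $S$, gives
\[(p+1)k\le d\le(p+1)k+1.\]
In particular $k\ge1$.

If $d=(p+1)k$, then each line not contained in $S$ has exactly $k$ points of $S$. Since $d>pk$, some line has $k+1$ points of $S$, and so it lies in $S$. Then $k=p-1$ and $d=p^2-1$, which is too large.

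If $d=(p+1)k+1$, then each line meeting $S$ has $k+1$ points of $S$. Every line meets $S$, so $d=p(k+1)$. This contradicts the definition of $k$.
\end{proof}

The exceptional groups have presentations
\begin{equation}\label{eq:pres}
\langle\sigma,\tau\mid\sigma^s=1,\ \tau\sigma\tau^{-1}=\sigma^u,\ \tau^2=\sigma^c\rangle,
\end{equation}
where $s\ge4$ is a power of two. The pair $(u,c)$ is $(-1,0)$ in the dihedral case, $(-1,s/2)$ in the quaternion case, and $(s/2-1,0)$, with $s\ge8$, in the semidihedral case. The involution $\sigma^{s/2}$ lies in the commutator subgroup. It is the only non-identity power of $\sigma$ that commutes with $\tau$, so any non-cyclic abelian subgroup has order $4$.

We need the following classical facts about a non-cyclic $p$-group $P$; see \cite[\S1]{Ber}.
\begin{itemize}
\item $P$ has a quotient $\Z_p^2$. It has a subgroup $\Z_p^2$ unless it is generalized quaternion.
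\item (Taussky) If $P$ is non-abelian and $|P/P'|=4$, then $P$ is exceptional.
\item (Suzuki) If $P$ is non-abelian and has a subgroup $\Z_2^2$ equal to its own centralizer, then $P$ is exceptional.
\end{itemize}

\begin{theorem}\label{thm:rigid}
Let $H\ne1$ be a nilpotent group whose non-trivial Sylow subgroups are all non-cyclic. If $H$ is not an exceptional $2$-group, then $H$ is rigid. If it is exceptional, then the degree of a balanced virtual character is odd or divisible by $|H|$.
\end{theorem}

\begin{proof}
Any subgroup $H_0$ of $H$ lies in a chain $H_0<H_1<\cdots<H_t=H$ with prime indices. In each of three cases we choose a rigid $H_0$ and go up the chain, applying Proposition \ref{prop:quot}(2) to $H_i$ with $M=H_{i-1}$.

Suppose that the largest prime $p$ dividing $|H|$ is odd. Take $H_0\cong\Z_p^2$. Each $H_i$ is nilpotent with non-cyclic Sylow $p$-subgroup, so it has a quotient $H_i/N\cong\Z_p^2$. Then $|M|\ge|H_i|/p=p|N|>2|N|$.

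Suppose that $H$ is an abelian $2$-group. Take $H_0\cong\Z_2^2$ and $H_i/N\cong\Z_2^2$. For $i\ge1$ we have $|M|=2|N|\ge|N|+2$.

Suppose that $H$ is a non-abelian $2$-group that is not exceptional. It has a subgroup $\Z_2^2$, which by Suzuki's result lies in an abelian subgroup $H_0$ of order $8$. This $H_0$ is rigid by the previous case. No $H_i$ is cyclic or exceptional, since it contains $H_0$. By Taussky's result, $H_i/H_i'$ is a non-cyclic abelian group of order at least $8$, and so it too is rigid. With $N=H_i'$ we have $|M|\ge4|N|$.

For the last assertion we prove, by induction on the order, that a reduced character of a non-cyclic $2$-group $P$ with even degree $d$ has $d=0$. The quotient $\Z_2^2$ gives $d<|P|/2$. If $P$ has a non-cyclic subgroup of index two, then $|P|/2$ divides $d$ by induction, and we are done. Otherwise all proper subgroups are cyclic, so $P$ is $\Z_2^2$ or the quaternion group $Q_8$. Only $P=Q_8$ with $d=2$ remains. By \eqref{eq:mult} the central involution would have eigenvalues $1$ and $-1$. This is impossible, since elements of $P'$ have determinant one.
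\end{proof}

Restricting to a Sylow subgroup now gives Theorem \ref{thm:A}(4). The congruences at different primes can sometimes be combined.

\begin{example}
If $n\ge10$ and none of $n,n-1,n-2$ is prime, then the symmetric group $\Sigma_n$ is rigid. To see this, let $\chi$ be balanced of degree $d\equiv\varepsilon\pmod3$, with $\varepsilon\in\{0,\pm1\}$. The rigid subgroup $\Z_2^2\times\Z_3^2$ gives $d\equiv\varepsilon\pmod4$.

For each prime $5\le p\le n$ there is a subgroup $\Z_3\times\Z_p$. As $\chi$ is rational, the linear characters of this subgroup of order $i$ share one multiplicity $\mu_i\in\{k,k+1\}$. Balance on $\Z_3$ and on $\Z_p$ gives
\[|\mu_1-\mu_3+(p-1)(\mu_p-\mu_{3p})|\le1,\qquad|\mu_1-\mu_p+2(\mu_3-\mu_{3p})|\le1.\]
The first inequality forces $\mu_p=\mu_{3p}$, and the second then forces $\mu_3=\mu_p$. So $d\equiv\mu_1-\mu_p\pmod{3p}$, whence $d\equiv\varepsilon\pmod p$. Every Sylow subgroup has prime order or is rigid, and therefore $d\equiv\varepsilon\pmod{n!}$.
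\end{example}

\section{The regular representation}

We first dispose of uniqueness. Dimension two of the following result, and dimension three for cyclic groups, are due to Marcus and Phillips \cite{MP}. Further non-uniform examples are constructed in \cite{JMT}.

\begin{proposition}
Let $|G|=n$ and $2\le d\le n-2$. There is a non-uniform $d$-dimensional tropical representation in $\B[G]$, except when $n$ is prime and $d\in\{2,n-2\}$, in which case there is none.
\end{proposition}

\begin{proof}
Duals of invariant matroids are invariant, so assume $d\le n/2$.

Suppose that $G$ has a proper subgroup $K\ne1$, and set $b=\min(|K|,d)-1$. The sets of size at most $d$ that meet each left coset of $K$ in at most $b$ elements are the independent sets of a truncated partition matroid. This matroid is invariant. It has rank $d$, since $b[G:K]\ge\min(n/2,2d-2)\ge d$. It is not uniform, since any $b+1\le d$ elements of $K$ are dependent.

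Now let $G=\Z_p$. An invariant matroid of rank two has no loops, and its parallel classes are the cosets of a proper subgroup, so it is uniform. For $3\le d\le(p-1)/2$, let $X=\{0,1,\ldots,d-2,d\}$. The translate $X+1$ contains $d-1$ and $d+1$, which are not in $X$. For $2\le t\le(p-1)/2$, the translate $X+t$ omits $0$ and $1$. So two distinct translates of $X$ share at most $d-2$ elements. By the usual sparse paving construction, the $d$-subsets other than these translates are the bases of a matroid. It is invariant and not uniform.
\end{proof}

\subsection{Dimensions two and three}

The next result removes the abelian hypothesis from \cite[Theorem B(3)]{GM}. Its construction is that of Reed--Solomon and Cauchy codes, whose group code structures over finite fields are studied in \cite{BRS}.

\begin{theorem}\label{thm:two}
If $U_{2,G}$ is realizable, then $G$ is cyclic or is dihedral of twice odd order. For these groups every $U_{d,G}$ is realizable.
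\end{theorem}

\begin{proof}
Let $L$ be uniform of dimension two. By \eqref{eq:mult}, no $g\ne1$ acts on $L$ as a scalar, so $G$ embeds in $\mathrm{PGL}_2(\C)$. Thus $G$ is cyclic, dihedral, $A_4$, $\Sigma_4$ or $A_5$. By Lemma \ref{lem:plane} it has no subgroup $\Z_2^2$, which leaves the stated groups.

Conversely, each of these groups acts on $\C^2$ with only the identity acting as a scalar. Choose $w$ that is not an eigenvector of any $g\ne1$. The vectors $gw$ are pairwise non-proportional. By the Vandermonde determinant, any $d$ of the powers $(gw)^{d-1}$ form a basis of $\mathrm{Sym}^{d-1}\C^2$.
\end{proof}

\begin{theorem}\label{thm:three}
For $|G|\ge3$, the matroid $U_{3,G}$ is realizable if and only if $G$ embeds in $\GL_3(\C)$ as described in Theorem \ref{thm:A}(3).
\end{theorem}

\begin{proof}
By \eqref{eq:mult}, the action on a uniform subrepresentation of dimension three is such an embedding. For the converse we show that the cubic $\det(g_1v,g_2v,g_3v)$ is not identically zero when $g_1,g_2,g_3$ are distinct. The orbit of a general $v$ then gives a realization.

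Suppose that some $g_i^{-1}g_j$ has order greater than two. After reordering, translating and changing basis, the triple is $(1,g,h)$ with $g=\mathrm{diag}(z_1,z_2,z_3)$ and the $z_i$ distinct. The cubic is
\[(z_3-z_2)v_2v_3(hv)_1+(z_1-z_3)v_1v_3(hv)_2+(z_2-z_1)v_1v_2(hv)_3.\]
Assume that it vanishes. The coefficients of the $v_i^2v_j$ show that $h$ is diagonal, and that of $v_1v_2v_3$ shows that $h=\alpha+\beta g$ for scalars $\alpha,\beta$. Then $|\alpha+\beta z|=1$ at three points of the unit circle, which forces $\alpha\beta=0$. So $h$ or $g^{-1}h$ is scalar, a contradiction.

Otherwise a translate of the triple lies in a subgroup $\Z_2^2$. This subgroup acts by three distinct characters, as it has no non-identity scalars. In an eigenbasis the cubic is $v_1v_2v_3$ times a $3\times3$ minor of the character table of $\Z_2^2$, and these minors are $\pm4$.
\end{proof}

\subsection{Non-abelian nilpotent groups}

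Here the answer is complete in every dimension.

\begin{theorem}\label{thm:nonab}
Let $G$ be non-abelian and nilpotent, and let $2\le d\le|G|-2$. Then $U_{d,G}$ is realizable if and only if $G$ is an exceptional $2$-group and $d$ is odd.
\end{theorem}

\begin{proof}
Suppose that $U_{d,G}$ is realizable. Then $G=H\times\Z_m$ has a reduced character $\chi$ of degree $\delta=\|d\|_{|G|}\ge2$. Taking $N=\Z_m$, we can write
\[\chi=\sum_{\lambda\in\widehat{\Z}_m}\chi_\lambda\otimes\lambda\]
with each $\chi_\lambda$ a balanced character of $H$. By \eqref{eq:mult}, the degrees $e_\lambda$ differ by at most one and are less than $|H|/2+1\le|H|-1$.

If all $e_\lambda\le1$, then $\chi$ is a sum of linear characters and is trivial on $G'\ne1$. Applying \eqref{eq:mult} to $G'$ gives $\delta<\delta/2+1$, which is false. So some $e_\lambda\ge2$, and $H$ is not rigid. By Theorem \ref{thm:rigid}, $H$ is exceptional and each $e_\lambda$ is odd or zero. Since these degrees differ by at most one, they all equal one odd number $e$.

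Let $z=\sigma^{s/2}\in H'$. Balance on $\langle z\rangle$ gives $\chi_\lambda(z)=\pm1$. As $z$ has determinant one, its eigenvalue $-1$ has even multiplicity, so $\chi_\lambda(z)\equiv e\pmod4$. Hence $\chi_\lambda(z)$ does not depend on $\lambda$, and $|\chi(z)|=m$. But $|\chi(z)|\le1$ because $\chi$ is balanced. Thus $m=1$, so $G=H$, and $\delta=e$ and $d$ are odd.

Conversely, let $G$ be given by \eqref{eq:pres} and let $d=2k+1$. For $j\in\Z$ put
\[\phi(j)=\begin{cases}j+s/2&\text{if $G$ is semidihedral and $j\equiv3\pmod4$},\\ j&\text{otherwise.}\end{cases}\]
Checking the residues of $j$ modulo $4$ shows that $u\phi(-j)\equiv\phi(j)\pmod s$. Moreover, $\phi(j)-\phi(i)$ and $j-i$ have the same $2$-adic valuation. Indeed, they differ by a multiple of $4$, and they are equal when $4$ divides $j-i$.

Let $\zeta$ be a primitive $s$-th root of unity. For $T\subseteq\Z$ and $X\subseteq\Z_s$ of equal size, let $\Delta(T,X):=\det(\zeta^{t\phi(j)})_{j\in T,\,t\in X}$. We claim that
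\begin{equation}\label{eq:interval}
\Delta(T,X)\ne0\quad\text{if $T$ is an interval.}
\end{equation}
Apply Lemma \ref{lem:vdm} with $A$ trivial and with exponents $\phi(j)$, shifted by a common multiple of $s$ to make them non-negative. Then
\[E(1,\ldots,1)=\pm\prod_{i<j\text{ in }T}\frac{\phi(j)-\phi(i)}{j-i}\]
is odd, so part (2) of that lemma gives \eqref{eq:interval}.

Let $V$ have basis $w_{-k},\ldots,w_k$. Put $\eta=-1$ in the quaternion case and $\eta=1$ otherwise. Define $\sigma w_j=\zeta^{\phi(j)}w_j$ for all $j$, and
\[\tau w_j=w_{-j},\qquad\tau w_{-j}=\eta^jw_j\qquad(j\ge0).\]
The relations \eqref{eq:pres} hold, so $V$ is a representation. Let $v=\sum_jx^jw_j$ with $x$ transcendental. The $j$-th coordinate of $\sigma^tv$ is $x^j\zeta^{t\phi(j)}$. That of $\sigma^t\tau v$ is $\pm x^{-j}\zeta^{t\phi(j)}$, with a sign depending only on $j$.

A $d$-subset of $G$ has the form $\{\sigma^t:t\in X\}\cup\{\sigma^t\tau:t\in Y\}$. By Laplace expansion, the determinant of the corresponding vectors is
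\[\sum_T\pm\Delta(T,X)\,\Delta(T^c,Y)\,x^{2\sum_{j\in T}j},\]
summed over the $|X|$-subsets $T$ of $\{-k,\ldots,k\}$. The largest exponent occurs only when $T$ consists of the $|X|$ largest indices. Then $T$ and $T^c$ are intervals, so its coefficient is nonzero by \eqref{eq:interval}. Thus any $d$ vectors of the orbit of $v$ form a basis.
\end{proof}

\subsection{Finite abelian groups}

The necessary conditions follow quickly from rigidity.

\begin{theorem}\label{thm:nec}
Let $G=H\times\Z_m$ be abelian with $H\ne1$, and suppose that $U_{d,G}$ is realizable with $2\le d\le|G|-2$. Then $\|d\|_{|H|m'}\le m'$ for every divisor $m'$ of $m$, and $m$ has a prime factor $q\ge|H|-1$.
\end{theorem}

\begin{proof}
The subgroup $H\times\Z_{m'}$ has the rigid quotient $H$, so Proposition \ref{prop:quot}(1) gives the inequality.

Suppose that $M=H\times\Z_{m'}$ is rigid and that $q\le|H|-2$. The group $H\times\Z_{m'q}$ contains $M$, and it has a quotient isomorphic to $M$ with kernel of order $q$. It is therefore rigid by Proposition \ref{prop:quot}(2). If all prime factors of $m$ were at most $|H|-2$, then $G$ would be rigid by induction.
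\end{proof}

In the other direction, a cyclic factor with large prime divisors imposes no new condition.

\begin{theorem}\label{thm:large}
Let $A$ be abelian, let $d\ge2$, and let $m>1$ be coprime to $|A|$.
\begin{enumerate}
\item If all prime factors of $m$ exceed $C(d)$, then $U_{d,A\times\Z_m}$ is realizable if and only if $A$ is $d$-admissible.
\item If $d\equiv0,\pm1\pmod{|A|}$ and $m$ is a power of a prime $q\ge d^{|A|}$, then $U_{d,A\times\Z_m}$ is realizable.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:nec} this gives Theorem \ref{thm:B}(3), because $H$ is $d$-admissible whenever $d\equiv0,\pm1\pmod{|H|}$.

The proof uses Mann's theorem \cite{Mann}. It says that if $b$ roots of unity sum to zero and no proper non-empty subsum vanishes, then the order of the quotient of any two of them divides the product of the primes up to $b$.

\begin{proof}
Necessity in (1) is Proposition \ref{prop:sub}, so it remains to construct realizations. By Theorem \ref{thm:two} we may assume $n:=|A|\ge2$. Write $d=kn+r$ with $0\le r<n$, and choose $R\subseteq\widehat A$ spanning a uniform subrepresentation of dimension $r$. Let $\psi_1,\ldots,\psi_d$ list the members of $R$ exactly $k+1$ times and the other characters exactly $k$ times. Let $\zeta$ be a primitive $m$-th root of unity. We will find integers $a_j\ge0$ such that
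\begin{equation}\label{eq:minor}
\det\big(\psi_j(h_i)\zeta^{a_jt_i}\big)\ne0
\end{equation}
for any $d$ distinct elements $(h_i,t_i)$ of $A\times\Z_m$. The characters $(h,t)\mapsto\psi_j(h)\zeta^{a_jt}$ then span a uniform subrepresentation.

We start with (2). Let $\qq$ be a prime of $\OO$ above $q$. Over $\OO/\qq$ the character table of $A$ is invertible, and its inverse has the nonzero entries $\psi(h)^{-1}/n$. So all its minors of size $r\in\{0,1,n-1\}$ are nonzero. By Lemma \ref{lem:W} below, $\prod_\nu W_\nu$ is a nonzero polynomial over $\OO/\qq$. Its degree in each variable is at most
\[(d-1)\binom{d+n-1}{n-1}\le(d-1)(d+1)d^{n-2}<q.\]
It is therefore nonzero at some $a\in\{0,\ldots,q-1\}^d$, and Lemma \ref{lem:vdm}(2) gives \eqref{eq:minor}.

For (1), take $a_j=(d!)^{d^{j-1}}$. We first check that $W_\nu(a)\ne0$ for all $\nu$. By Lemma \ref{lem:W}, the polynomial $W_\nu$ is nonzero. It is a sum of $d!$ terms, each a root of unity times a monomial with all exponents below $d$. The substitution $y_j=y^{d^{j-1}}$ thus gives a nonzero polynomial in $\OO[y]$. After applying a Galois automorphism, we may assume that its leading coefficient has absolute value at least $1$. The absolute values of the other coefficients add up to less than $d!$. Hence $y=d!$ is not a root.

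Now suppose that the determinant in \eqref{eq:minor} vanishes. Expand it as
\[\sum_{\pi\in\Sigma_d}c_\pi\zeta^{\ell_\pi(t)},\qquad c_\pi=\operatorname{sgn}(\pi)\prod_i\psi_{\pi(i)}(h_i),\qquad\ell_\pi(t)=\sum_ia_{\pi(i)}t_i,\]
and partition $\Sigma_d$ into blocks that give minimal vanishing subsums. Both $2|A|$ and the primes up to $d!$ are coprime to $m$. So Mann's theorem gives
\begin{equation}\label{eq:system}
\ell_\pi(t)\equiv\ell_{\pi'}(t)\pmod m\quad\text{for $\pi,\pi'$ in the same block.}
\end{equation}
It follows that the $c_\pi$ sum to zero over each block.

The linear system \eqref{eq:system} has $d$ unknowns and integer coefficients of absolute value below $a_d$. Its nonzero minors have absolute value at most $d!\,a_d^d=C(d)$, so they are coprime to $m$. The same is then true of the nonzero entries of its Smith normal form. Consequently $t$ lifts to a vector $\tilde t\in\Z^d$ for which the congruences \eqref{eq:system} become equalities. The pairs $(h_i,\tilde t_i)$ are still distinct, and $\sum_\pi c_\pi x^{\ell_\pi(\tilde t)}$ vanishes identically, block by block. This contradicts Lemma \ref{lem:vdm}(1).
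\end{proof}

The remaining lemma rests on the matroid partition theorem \cite{EF}. Given finitely many matroids $M_l$ on a common ground set, it says that this set can be partitioned into sets $T_l$ independent in $M_l$ if and only if $\sum_l\operatorname{rk}_{M_l}(T)\ge|T|$ for every subset $T$.

\begin{lemma}\label{lem:W}
Let $d=k|A|+r$ with $0\le r<|A|$, let $R\subseteq\widehat A$ have size $r$, and form the list $\psi_1,\ldots,\psi_d$ as above. Let $F$ be $\C$ or a residue field $\OO/\qq$. Assume that over $F$ the character table of $A$ is invertible and that all its $r\times r$ minors with row set $R$ are nonzero. Then every $W_\nu$ is a nonzero polynomial over $F$.
\end{lemma}

\begin{proof}
For $0\le l<d$ let $A_l=\{h:\nu_h>l\}$, so that $\sum_l|A_l|=d$. Let $M_l$ be the matroid on $\{1,\ldots,d\}$ represented by the row vectors $(\psi_j(h))_{h\in A_l}$. Suppose that there is a partition into sets $T_l$ independent in $M_l$. Then $|T_l|=|A_l|$ for all $l$. By Laplace expansion, the coefficient of $\prod_l\prod_{j\in T_l}y_j^{\,l}$ in $W_\nu$ is
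\[\pm\prod_l\det(\psi_j(h))_{j\in T_l,\,h\in A_l}\ne0.\]
So it suffices to verify the rank condition of the partition theorem.

Fix $T\subseteq\{1,\ldots,d\}$ and let $\Psi=\{\psi_j:j\in T\}\subseteq\widehat A$. For $X\subseteq A$, let $f(X)$ be the rank of $(\psi(h))_{\psi\in\Psi,\,h\in X}$. Then $\operatorname{rk}_{M_l}(T)=f(A_l)$. The function $f$ is submodular. It is also translation invariant, since translating $X$ only rescales the rows.

Suppose that two members $X,Y$ of the list $(A_l)$ are non-empty and proper, with $|X|\le|Y|$. Translate $X$ so that it is not contained in $Y$, and replace the pair by $X\cup Y$ and $X\cap Y$. This keeps the total size fixed, does not increase the sum of the values of $f$, and strictly increases the sum of the squares of the sizes. After finitely many such steps, the list consists of $k$ copies of $A$, at most one proper non-empty set, necessarily of size $r$, and empty sets. Our hypotheses on the character table now give
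\[\sum_lf(A_l)\ge k|\Psi|+|\Psi\cap R|\ge|T|.\qedhere\]
\end{proof}

The last two items of Theorem \ref{thm:B} follow.

\begin{corollary}\label{cor:finite}
For each $d\ge2$ there is a finite list $\mathcal F_d$ such that an abelian group is $d$-admissible if and only if it contains no member of $\mathcal F_d$ and no $\Z_p^2$ with $p>d$.
\end{corollary}

\begin{proof}
By rigidity, $\Z_p^b$ is not $d$-admissible when $b\ge2$ and $p^b\ge d+2$. This applies to $\Z_p^2$ for $p>d$, and to $\Z_p^d$ for all $p$. Let $\mathcal F_d$ consist of the isomorphism classes of abelian groups that are not $d$-admissible but whose proper subgroups are, omitting the $\Z_p^2$ with $p>d$. By Proposition \ref{prop:sub}, we only need to show that $\mathcal F_d$ is finite.

Let $G\in\mathcal F_d$. Its Sylow subgroups for $p>d$ are cyclic. So $G=A\times\Z_m$, where $\Z_m$ is the product of the Sylow subgroups for the primes above $C(d)$. If $m>1$, then $A$ is $d$-admissible, and so is $G$ by Theorem \ref{thm:large}(1). Hence $m=1$. Also $G$ has no proper subgroup $\Z_p^d$, so each Sylow subgroup is a product of at most $d$ cyclic groups.

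Thus the members of $\mathcal F_d$ are described by vectors of non-negative integer exponents, all of one fixed length. By minimality, no two of these vectors are comparable coordinatewise. Such a set of vectors is finite by Dickson's lemma.
\end{proof}

\begin{corollary}
Let $d\ge2$. If $d-1,d,d+1$ are squarefree and $U_{d,G}$ is realizable, then all Sylow subgroups of $G$ are cyclic. If they are not all squarefree, then $U_{d,G}$ is realizable for infinitely many non-cyclic abelian groups $G$.
\end{corollary}

\begin{proof}
In the first case $d\equiv2\pmod4$, and Theorem \ref{thm:A}(4) excludes any non-cyclic Sylow subgroup. In the second case $d\equiv0,\pm1\pmod{p^2}$ for some prime $p$, and Theorem \ref{thm:large}(2) applies to $\Z_p^2\times\Z_q$ for all large primes $q$.
\end{proof}

\subsection{Groups of small order}

The examples in \cite{GM} go up to order six. We look at a few later cases, always with $2\le d\le|G|-2$.

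\subsubsection{Order 8}

For $\Z_8$ every $U_{d,G}$ is realizable. For $\Z_2\times\Z_4$ and $\Z_2^3$ none is. For the dihedral and quaternion groups, Theorem \ref{thm:nonab} gives exactly $d=3$ and $d=5$.

\subsubsection{Order 12}

Let $m$ be odd, let $\zeta$ have order $m$, and let $\psi_0,\psi_1,\psi_2$ be distinct characters of $\Z_2^2$. The characters $(h,t)\mapsto\psi_j(h)\zeta^{jt}$ embed $\Z_2^2\times\Z_m$ in $\GL_3(\C)$ as Theorem \ref{thm:three} requires. By Theorem \ref{thm:nec} there are no other non-cyclic abelian examples in dimension three. So $\mathcal F_3=\{\Z_2^3,\ \Z_2\times\Z_4,\ \Z_3^2\}$.

For $\Z_2^2\times\Z_3$, Theorem \ref{thm:nec} leaves only $d=3$ and $d=9$, and both occur. The non-cyclic abelian groups of smaller order are $p$-groups, so they are rigid.

\subsubsection{Order 20}

Let $G=\Z_2^2\times\Z_5$ and $d=4$. All the conditions of Theorem \ref{thm:nec} hold. Suppose that $L$ is uniform of dimension four. By \eqref{eq:mult}, its four characters have distinct restrictions to each factor. After multiplying by a character of $\Z_5$, we may write them as
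\[f_j(h,t)=\psi_j(h)\zeta^{jt},\qquad j=\pm1,\pm2,\]
where $\zeta$ has order five and the $\psi_j$ are the four characters of $\Z_2^2$.

Choose $h\ne0$ with $\psi_1(h)=\psi_{-1}(h)$. The product of the four $\psi_j$ is trivial, so also $\psi_2(h)=\psi_{-2}(h)$. The functions $f_1-f_{-1}$ and $f_2-f_{-2}$ therefore vanish at $(0,0)$ and $(h,0)$, and they are odd on $\{0\}\times\Z_5$. Some nonzero combination of them vanishes at $(0,1)$, and hence at $(0,-1)$. It has four zeros, which contradicts uniformity. So $U_{4,G}$ is not realizable.

\subsubsection{Order $4q$ for a prime $q\ge7$}

Let $A=\Z_2^2$, and let $\psi_1,\ldots,\psi_4$ be its four characters. Depending on the partition of $4$ given by $\nu$, the polynomial $\pm W_\nu$ of \S\ref{sec:vdm} is as follows, where $\{i,j,k,l\}=\{1,2,3,4\}$.
\[
\begin{array}{c|c}
(1,1,1,1)&16\\
(2,1,1)&4(y_i+y_j-y_k-y_l)\\
(2,2)&4(y_i-y_j)(y_k-y_l)\\
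(3,1)&2(y_i-y_j)(y_k-y_l)(y_i+y_j-y_k-y_l)\\
(4)&\prod_{b<b'}(y_{b'}-y_b)
\end{array}
\]
At $a=(0,1,2,4)$ all of these are nonzero integers with no prime factor above $5$. By Lemma \ref{lem:vdm}(2), $U_{4,\Z_2^2\times\Z_q}$ is realizable for every prime $q\ge7$.

More generally, let $H\ne1$ be abelian with no non-trivial cyclic Sylow subgroup, and let $d\equiv0,\pm1\pmod{|H|}$. Our results do not decide which primes $q$ between $d$ and $d^{|H|}$ make $U_{d,H\times\Z_q}$ realizable. Nor have we determined $\mathcal F_d$ for general $d$, since the proof of Corollary \ref{cor:finite} does not bound the orders of its members.

\end{document}
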